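\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\title{Decomposing multipersistence modules into layers of barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ima}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\gr}{gr}
\newcommand{\R}{\mathbb{R}}
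\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vecs}{\mathsf{Vec}}

\begin{document}

\begin{abstract}
A multipersistence module is rarely a direct sum of interval modules. We show that it can always be assembled from very few such sums. Every module on a $d$-dimensional grid of side $N$, pointwise finite-dimensional or not, has a natural filtration of length $O((\log N)^{d-1})$ whose layers are direct sums of box modules. For bipersistence modules the order $\log N$ is optimal, even if the layers may be direct sums of arbitrary modules of bounded pointwise dimension. If one may first add a summand of bidegree $d-1$, the optimal number of layers on large grids is exactly $d$. At the level of chain complexes, $d$-middle-exactness lowers this number to exactly $d-1$, which for $d=2$ is the block decomposition theorem. Finally, $O((\log n)^2)$ layers suffice for chain complexes over any poset with $n$ elements.
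\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Persistent homology turns data into a \emph{persistence module}, that is, a functor $F \colon P \to \Vecs_\Fb$ on a poset $P$. If $P$ is a total order and $F$ is pointwise finite-dimensional (p.f.d.), then $F$ is a direct sum of interval modules, and the intervals make up its barcode \cite{CB}. If $P$ is a product of $d \ge 2$ total orders, then $F$ is called a \emph{multipersistence module}, or a \emph{bipersistence module} when $d = 2$. Such a module usually has no barcode. There is no complete discrete invariant \cite{CZ}, and finitely presented modules are generically indecomposable \cite{BS}.

Much work has gone into finding hypotheses under which the barcode survives. Middle-exact p.f.d.\ bipersistence modules decompose into blocks \cite{BCB, CO}, and a weaker exactness condition characterizes sums of rectangles \cite{BLO}. In $d$ parameters, the p.f.d.\ sums of blocks are the modules that are $k$-middle-exact for all $2 \le k \le d$ \cite{LLO}.

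Hem \cite{Hem} explained the block decomposition theorems by means of his functor calculus for posets \cite{HemCalculus}, which attaches to every module a Taylor tower. On a finite grid, the layers of degree at most $1$ in this tower are direct sums of interval modules, and exactness hypotheses make the rest of the tower split off. The higher layers are no simpler than general modules. For instance, a module that vanishes on the coordinate hyperplanes is its own top colayer.

This suggests keeping the idea of a tower while dropping the hypotheses. \emph{How many layers are needed to build an arbitrary multipersistence module, if every layer must have a barcode?}

\subsection{Main contributions}

General modules have mostly been compared with interval modules through resolutions and signed barcodes \cite{BBH, BOO}, whose terms cancel against each other. In a filtration nothing cancels: the dimensions of the layers add up to the dimension of the module. The radical filtration has interval decomposable layers, but on a grid of side $N$ its length can be linear in $N$, and we know of no earlier sublinear bound. Our main result is the following. A \emph{box} is a product of intervals.

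\begin{theorem*}[Theorems \ref{thm:filtration} and \ref{thm:log_lower}]
Let $P$ be a product of $d$ total orders with at most $N$ elements each. Every $F \colon P \to \Vecs_\Fb$ has a natural filtration of length
\[ \big(2\lceil \log_2 (N+1) \rceil - 1\big)^{d-1} \]
whose layers are direct sums of box modules.

Conversely, for every $r \ge 1$ there is a p.f.d.\ module on the $N \times N$ grid that has no filtration of length less than
\[ 1 + \frac{\lfloor \log_{r+2} N \rfloor}{2r(r+2)} \]
whose layers are direct sums of modules of pointwise dimension at most $r$.
\end{theorem*}

Hence the answer for bipersistence modules is $\Theta(\log N)$, over every field. Rectangles achieve this order, and neither arbitrary intervals nor any other building blocks of bounded pointwise dimension do better. The decomposition is also small. A module on $\R^2$ with $n$ generators and relations is built from $O(n (\log n)^2)$ rectangles in $O(\log n)$ layers (Corollary \ref{cor:size}).

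The dependence on $N$ disappears once we allow a direct summand to be added.

\begin{theorem*}[Theorems \ref{thm:stable} and \ref{thm:stable_lower}]
Let $P$ be a product of $d$ finite total orders. For every $F \colon P \to \Vecs_\Fb$ there is a module $G$ of bidegree $d-1$ such that $F \oplus G$ has a filtration of length $d$ whose layers are direct sums of box modules.

If each factor of $P$ has at least $2^d$ elements, then $d$ cannot be lowered, even if $G$ is arbitrary and the box modules are replaced by any finite family of p.f.d.\ modules.
\end{theorem*}

In particular, every bipersistence module on a finite grid becomes an extension of one rectangle decomposable module by another after a sum of blocks is added to it.

Building objects up to summands is the subject of Rouquier's dimension of a triangulated category \cite{Rouquier} and of the extension dimension of an abelian category \cite{ZMH}. Elagin \cite{Elagin} computed the Rouquier dimension of several small grids. In the derived category, our upper bound is an instance of the known method of resolving the diagonal \cite{BFK, Elagin}. What we add is that it can be realized by submodules with box decomposable quotients. The lower bound applies the method of Rouquier and Oppermann \cite{Oppermann} to a torus that we find inside the grid.

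We then determine what middle exactness contributes. Here the layers are chain complexes, made of the finitely many \emph{homotopy boxes} of Definition \ref{def:homotopy_box}, and ``built'' is meant in the derived category (Definition \ref{def:built}).

\begin{theorem*}[Theorem \ref{thm:middle}]
Let $d \ge 2$. Every $d$-middle-exact module and every bounded complex of homotopy degree $d-1$ on $\{0, \dots, N\}^d$ is built from homotopy boxes in $d-1$ layers. For large $N$, no finite family of building blocks achieves fewer layers.
\end{theorem*}

For $d = 2$ there is a single layer, and we recover the block decomposition theorem on finite grids. For $d \ge 3$, the theorem assumes only the top condition from the list used in \cite{Hem, LLO}.

Our last result does not involve a grid at all.

\begin{theorem*}[Theorem \ref{thm:posets}]
Over any poset with $n$ elements, every bounded complex of persistence modules is built from interval modules in $O((\log n)^2)$ layers.
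\end{theorem*}

Two gaps remain. For filtrations in $d \ge 3$ parameters, we do not determine the correct order between $\log N$ and $(\log N)^{d-1}$. For general posets, we do not determine it between $\log n$ and $(\log n)^2$.

\subsection{Notation}

We fix an arbitrary field $\Fb$ and write $\Vecs_\Fb$ for the category of all $\Fb$-vector spaces. A \emph{module} on a poset $P$ is a functor $P \to \Vecs_\Fb$, and a \emph{complex} is a bounded chain complex of modules. Modules are not assumed to be p.f.d.\ unless we say so. We put $[N] = \{0, \dots, N\}$, and we write $p^\uparrow$ and $p^\downarrow$ for the sets of elements above and below $p$, including $p$ itself. The cohomology of a poset is that of its order complex.

\section{Preliminaries on persistence modules}

\subsection{Intervals and boxes}

A subset $I$ of a poset is \emph{convex} if $x \le z \le y$ and $x, y \in I$ imply $z \in I$. The module $\Fb_I$ then has value $\Fb$ on $I$, with identity maps, and is zero elsewhere. An \emph{interval} is a nonempty convex subset that is connected under comparability.

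A \emph{grid} is a product $X_1 \times \dots \times X_d$ of finite nonempty total orders. A \emph{box} is a product of intervals $I_i \subseteq X_i$, and a \emph{rectangle} is a box with $d = 2$. A module is \emph{interval decomposable} (respectively, \emph{box decomposable}) if it is a direct sum of modules $\Fb_I$ with each $I$ an interval (respectively, a box). For a module or complex $W$ on $P'$ and a convex set $I \subseteq X$, we write $\Fb_I \otimes W$ for the module or complex $(t, p) \mapsto \Fb_I(t) \otimes W(p)$ on $X \times P'$.

\begin{theorem}[\cite{Gabriel, RT}]\label{thm:gabriel}
On a finite poset whose Hasse diagram is a path, every module is interval decomposable.
\end{theorem}

The module category of such a poset is hereditary. Hence every complex on it is quasi-isomorphic to a direct sum of shifts of interval modules.

\begin{lemma}\label{lemma:restriction}
Let $Q$ be a subset of a finite poset $P$, with the induced order. Restriction to $Q$ is exact, preserves direct sums, and takes interval modules to interval decomposable modules. Every module or complex on $Q$ is the restriction of one on $P$, which can be chosen p.f.d.\ if the original is.
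\end{lemma}

\begin{proof}
If $I$ is an interval, then $I \cap Q$ is convex, and $\Fb_{I \cap Q}$ is the sum of the interval modules on its components. For the last claim, take the left Kan extension in each degree.
\end{proof}

\subsection{Filtrations and layers}

A \emph{filtration of length $\ell$} of $F$ is a chain of submodules $0 = F_0 \subseteq F_1 \subseteq \dots \subseteq F_\ell = F$. Its \emph{layers} are the quotients $F_i/F_{i-1}$. The following standard lemma lets us combine two filtrations by adding their lengths. It applies equally to complexes.

\begin{lemma}\label{lemma:two}
Let $(A_j)$ and $(B_k)$ be filtrations of $F$ of lengths $a$ and $b$, and put
\[ \gr_{j,k} = \frac{A_j \cap B_k}{(A_{j-1} \cap B_k) + (A_j \cap B_{k-1})}. \]
Then $F_s = \sum_{j+k \le s+1} A_j \cap B_k$ is a filtration of length $a+b-1$, and
\[ F_s/F_{s-1} \cong \bigoplus_{j+k=s+1} \gr_{j,k}. \]
\end{lemma}

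\begin{proof}
The inclusions induce a morphism from the right side to the left side. We can check that it is invertible pointwise, so let $F$ be a vector space. Choose a complement $C_{j,k}$ to the denominator of $\gr_{j,k}$ in $A_j \cap B_k$. By induction, $A_j \cap B_k$ is spanned by the $C_{j',k'}$ with $j' \le j$ and $k' \le k$. It therefore suffices to show that the $C_{j,k}$ are independent.

In a nontrivial relation among them, let $v \in C_{j,k}$ be the nonzero term with lexicographically largest index. Then $v = v' + v''$ with $v' \in A_{j-1}$ and $v'' \in A_j \cap B_{k-1}$. It follows that $v' \in B_k$. Thus $v$ lies in the denominator, which is a contradiction.
\end{proof}

We also use the derived version of a filtration, as in \cite{Rouquier}.

\begin{definition}\label{def:built}
Let $\G$ be a family of complexes on $P$. A complex $F$ is \emph{built from $\G$ in $\ell$ layers} if the derived category of $P$ contains morphisms $0 = E_0 \to E_1 \to \dots \to E_\ell$ such that $F$ is a direct summand of $E_\ell$, and each $\cone(E_{i-1} \to E_i)$ is a direct sum of shifts of members of $\G$.
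\end{definition}

A filtration of length $\ell$ gives such a tower, and so does a resolution with $\ell$ terms.

\subsection{Cubical diagrams}

Let $P$ be a grid with $d$ factors, and let $p \le q$. The points whose $i$th coordinate is $p_i$ or $q_i$ for every $i$ form a $d$-cube. We write $\Tot_{p,q} F$ for the total complex of $F$ on this cube. For a module, this is the Koszul complex, with $F(q)$ in degree $0$ and $F(p)$ in degree $d$. It is acyclic whenever the maps of the cube in one direction are isomorphisms.

\begin{definition}
A complex $F$ is \emph{homotopy degree $d-1$} if every $\Tot_{p,q} F$ is acyclic. A module $F$ is \emph{bidegree $d-1$} if it takes all these cubes to cubes that are both cartesian and cocartesian. It is \emph{$d$-middle-exact} if every $\Tot_{p,q} F$ has homology only in degrees $0$ and $d$.
\end{definition}

These definitions agree with those of \cite{Hem}, since every nondegenerate strongly bicartesian $d$-cube in $P$ is of the above form. A module that is constant in one direction has all three properties.

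\section{Filtrations of logarithmic length}

In this section, we construct the filtration of the main theorem and prove that its length has the optimal order in two parameters.

\subsection{The dyadic filtration}

We filter by images and kernels, as in the functorial filtration method of \cite{CB, CO}. However, we only use maps from and to dyadic points, in the manner of multidimensional divide-and-conquer \cite{Bentley}.

\begin{proposition}\label{prop:dyadic}
Let $X = \{1, \dots, N\}$, let $h = \lceil \log_2(N+1) \rceil$, and let $P'$ be a poset. Every module $F$ on $X \times P'$ has a natural filtration of length $2h-1$ whose layers are finite direct sums of modules $\Fb_I \otimes W$, with $I \subseteq X$ an interval.
\end{proposition}

\begin{proof}
Regard $F$ as a sequence of modules $F(t)$ on $P'$, and set $F(t) = 0$ for integers $t \notin X$. For $t \in X$ and $0 \le j, k \le h$, let $a_j(t)$ be the largest multiple of $2^{h-j}$ that is at most $t$. Let $b_k(t)$ be the smallest multiple of $2^k$ that is at least $t$. Define
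\[ A_j(t) = \Ima\big(F(a_j(t)) \to F(t)\big), \qquad B_k(t) = \ker\big(F(t) \to F(b_k(t))\big). \]
These are submodules, because $a_j$ and $b_k$ are order-preserving. They form two natural filtrations of length $h$, because $a_0(t) = 0$, $a_h(t) = t = b_0(t)$ and $b_h(t) = 2^h > N$. By Lemma \ref{lemma:two}, it suffices to show that each $\gr_{j,k}$ has the required form.

Fix $1 \le j, k \le h$. Divide $X$ into \emph{cells}, namely the maximal intervals on which both $a_j$ and $b_{k-1}$ are constant. Let $t \le t'$, and let $\varphi \colon F(t) \to F(t')$ be the structure map. We claim that $\varphi$ induces an isomorphism on $\gr_{j,k}$ if $t$ and $t'$ lie in the same cell, and the zero map otherwise.

Suppose first that they lie in the same cell. Then $a_{j-1}$ and $b_k$ also take equal values at $t$ and $t'$. For $u \in \{j-1, j\}$ and $w \in \{k-1, k\}$, we get
\[ \varphi(A_u(t)) = A_u(t') \qquad \text{and} \qquad \varphi^{-1}(B_w(t')) = B_w(t). \]
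Hence $\varphi$ maps $(A_u \cap B_w)(t)$ onto $(A_u \cap B_w)(t')$. In particular, it is surjective on both the numerator and the denominator of $\gr_{j,k}$. The kernel of $\varphi$ on the numerator lies in $(A_j \cap B_{k-1})(t)$, and thus in the denominator. The induced map is therefore an isomorphism.

Now suppose that they lie in different cells. If $a_j(t) < a_j(t')$, then
\[ a_j(t) \le a_j(t') - 2^{h-j} \le a_{j-1}(t'), \]
so $\varphi(A_j(t)) \subseteq A_{j-1}(t')$. If $b_{k-1}(t) < b_{k-1}(t')$, then
\[ b_k(t) \le b_{k-1}(t) + 2^{k-1} \le b_{k-1}(t'), \]
so $\varphi(B_k(t)) \subseteq B_{k-1}(t')$. In both cases the induced map is zero.

The claim shows that $\gr_{j,k} \cong \bigoplus_I \Fb_I \otimes \gr_{j,k}(\min I)$, where $I$ runs through the cells.
\end{proof}

\begin{theorem}\label{thm:filtration}
Let $P$ be a grid with $d$ factors, each with at most $N$ elements. Every module on $P$ has a natural filtration of length $(2\lceil \log_2(N+1) \rceil - 1)^{d-1}$ with box decomposable layers.
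\end{theorem}

\begin{proof}
For $d = 1$, this is Theorem \ref{thm:gabriel}. For $d \ge 2$, apply Proposition \ref{prop:dyadic} to the first factor. Each module $W$ that occurs depends functorially on $F$, and by induction it has a filtration of the required kind in $d-1$ parameters. The direct sum of these filtrations refines each layer.
\end{proof}

A \emph{presentation} of $F$ is an exact sequence $P_1 \to P_0 \to F \to 0$ in which $P_0$ and $P_1$ are direct sums of modules $\Fb_{p^\uparrow}$. Their summands are the \emph{generators} and the \emph{relations}, respectively.

\begin{corollary}\label{cor:size}
Let $F$ be a module on $\R^2$ that has a presentation with $n \ge 1$ generators and relations in total, and let $h = \lceil \log_2(n+1) \rceil$. Then $F$ has a filtration of length $2h-1$ whose layers are direct sums of rectangle modules, with at most $2nh^2$ summands altogether.
\end{corollary}

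\begin{proof}
The generators and relations lie on a grid $X \times Y \subset \R^2$ with $|X| = n$. We recover $F$ from its restriction to this grid by rounding down. This operation is exact and takes rectangles to rectangles, so we may work on the grid, with $X = \{1, \dots, n\}$. It suffices to show that each $\gr_{j,k}$ in the proof of Proposition \ref{prop:dyadic} has at most $2n$ summands.

The number of bars of a p.f.d.\ module on $Y$ is its minimal number of generators. This number does not increase under passing to quotients. Nor does it increase under passing to submodules, as a submodule of a free module on $Y$ is free of no larger rank.

Suppose that $h - j \le k - 1$. Then each level set $\{a_j = c\}$ contains at most two cells. For $t$ in this set, $\gr_{j,k}(t)$ is a subquotient of $(A_j/A_{j-1})(t)$, which is a quotient of $\coker(F(c - 2^{h-j}) \to F(c))$. This cokernel is generated by the generators with first coordinate in $(c - 2^{h-j}, c]$. Summing over $c$ gives at most $2n$ bars.

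Otherwise, each level set $\{b_{k-1} = c\}$ contains at most two cells. For $t$ in this set, $\gr_{j,k}(t)$ is a subquotient of $(B_k/B_{k-1})(t)$, which embeds in $\ker(F(c) \to F(c'))$ with $c' = c + 2^{k-1}$. If $c > n$, this kernel is zero. If $c' \le n$, it embeds in $R(c')/R(c)$, where $R$ is the image of $P_1$ in $P_0$. That quotient is generated by the relations with first coordinate in $(c, c']$. For the one remaining value of $c$, the kernel is $F(c)$, which has no more bars than $F$ has generators. The total is again at most $2n$.
\end{proof}

\subsection{The lower bound}

Fix $r \ge 1$, and put $s = r+1$ and $b = r+2$. Let $L_1, \dots, L_b$ be the lines in $V = \Fb^s$ spanned by the standard basis vectors and by their sum. Any $s$ of these lines are independent. This configuration was used in \cite{BLO} to show that interval decomposability is not a local property. We iterate it along a tree.

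Let $\mathcal{T}$ be the set of words of length at most $h$ in the letters $1, \dots, b$, ordered so that $u \le v$ when $v$ is a prefix of $u$. Define a module $M$ on $\mathcal{T}$ by
\[ M(j_1 \cdots j_m) = L_{j_1} \otimes \dots \otimes L_{j_m} \otimes V^{\otimes (h-m)} \subseteq V^{\otimes h}, \]
with inclusions as structure maps.

\begin{lemma}\label{lemma:tree}
Let $(M_i)$ be a filtration of $M$ of length $\ell$ whose layers are direct sums of modules of pointwise dimension at most $r$. Then $\ell \ge 1 + h/(2rb)$.
\end{lemma}

\begin{proof}
For $v \in \mathcal{T}$, put
\[ \rho(v) = \sum_{i=1}^{\ell} \frac{\dim M_i(v)}{\dim M(v)}, \]
so that $1 \le \rho(v) \le \ell$. We show that every word $v$ of length less than $h$ has a child $vj$ with $\rho(vj) \le \rho(v) - 1/(2rb)$. Applying this $h$ times, starting from the empty word, proves the lemma.

Fix $v$, and let $w$ be the common dimension of the spaces $M(vj)$. Then $\dim M(v) = sw$. For a p.f.d.\ module $E$, define
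\[ \theta(E) = s \sum_{j=1}^b \dim E(vj) - b \dim E(v). \]
This is additive on short exact sequences, and $\theta(M) = 0$.

We first check that $\theta \le 0$ on submodules of $M$. In other words, $M$ is semistable in the sense of King \cite{King}. The restriction of $M$ to $v$ and its children is a direct sum of $w$ copies of $(V; L_1, \dots, L_b)$. A submodule of this sum is an iterated extension of submodules of a single copy, so it is enough to treat one copy. A subspace of $V$ of dimension $u < s$ contains at most $u$ of the lines, which gives $\theta \le su - bu \le 0$. For $u = s$ we get $\theta \le sb - bs = 0$.

Thus the numbers $\delta_i = -\theta(M_i)$ are nonnegative, and $\delta_0 = \delta_\ell = 0$. Write $M_i/M_{i-1}$ as a direct sum of modules of pointwise dimension at most $r$. Let $E^+$ and $E^-$ be the sums of the summands on which $\theta$ is positive and negative, respectively. The preimage of $E^+$ in $M_i$ is a submodule of $M$, so $\theta(E^+) \le \delta_{i-1}$. Since $\theta(E^+) + \theta(E^-) = \delta_{i-1} - \delta_i$, we also have $-\theta(E^-) \le \delta_i$.

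If a summand $E$ has $E(v) \ne 0$, then
\[ \theta(E) \equiv -\dim E(v) \not\equiv 0 \pmod{s}, \]
because $b \equiv 1$ and $\dim E(v) \le r < s$. Hence there are at most $\delta_{i-1} + \delta_i$ such summands, and
\[ \dim (M_i/M_{i-1})(v) \le r(\delta_{i-1} + \delta_i). \]
Summing over $i$ gives
\[ sw \le 2r \sum_{i=1}^{\ell} \delta_i = 2r \cdot bsw \Big( \rho(v) - \frac{1}{b} \sum_{j=1}^b \rho(vj) \Big). \]
So the average of $\rho$ over the children of $v$ is at most $\rho(v) - 1/(2rb)$.
\end{proof}

\begin{theorem}\label{thm:log_lower}
Let $r, N \ge 1$. There is a module $F$ on $\{1, \dots, N\}^2$, with fewer than $2N$ generators and relations, such that every filtration of $F$ whose layers are direct sums of modules of pointwise dimension at most $r$ has length at least
\[ 1 + \frac{\lfloor \log_{r+2} N \rfloor}{2r(r+2)}. \]
\end{theorem}

\begin{proof}
Let $h = \lfloor \log_b N \rfloor$, and list the words of length $h$ in lexicographic order as $u_1, \dots, u_{b^h}$. The indices $i$ with $u_i \le v$ form an interval $[f(v), g(v)]$, and $v \mapsto (g(v), b^h + 1 - f(v))$ is an order embedding of $\mathcal{T}$ in the grid. Define
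\[ F(x, y) = \sum_{b^h + 1 - y \,\le\, i \,\le\, x} M(u_i) \subseteq V^{\otimes h}, \]
where $i$ ranges over $\{1, \dots, b^h\}$. Since the lines $L_j$ span $V$, the restriction of $F$ to $\mathcal{T}$ is $M$. A filtration of $F$ restricts to one of $M$, so the bound follows from Lemma \ref{lemma:tree}.

Finally, $F$ is the image of a map from a free module of rank $b^h$ to the constant module $V^{\otimes h}$, which is also free. The grid has global dimension at most $2$, so the kernel of this map is free, of rank $b^h - s^h$.
\end{proof}

The same formula defines a module on $\R^2$, so the length in Corollary \ref{cor:size} also has the optimal order. Pulling back along a projection gives the same lower bound for every $d \ge 2$.

\begin{example}
Take $r = 1$ and $N = 3$. Then $F$ has three distinct lines of $\Fb^2$ on the antidiagonal, the whole of $\Fb^2$ above it, and zero below it. This module is indecomposable. The part strictly above the antidiagonal is a submodule consisting of two copies of an interval module, and the quotient is a sum of three simple modules. So $F$ has no barcode, but it is an extension of two modules that do.
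\end{example}

\section{Filtrations up to a direct summand}

In this section, we show that adding a suitable summand makes the number of layers equal to the number of parameters.

\subsection{The upper bound}

Let $X = [N]$, and let $F$ be a module on $X \times P'$, with structure maps $\varphi_{s,t} \colon F(s) \to F(t)$. Define
\begin{gather*}
UF = \bigoplus_{s \le N} \Fb_{[s,N]} \otimes F(s), \qquad DF = \bigoplus_{u < N} \Fb_{[0,u]} \otimes F(u), \\
SF = F \oplus \bigoplus_{u < N} \Fb_X \otimes F(u).
\end{gather*}
All three functors are exact and preserve direct sums.

\begin{lemma}\label{lemma:ses}
There is a natural short exact sequence $0 \to UF \to SF \to DF \to 0$.
\end{lemma}

\begin{proof}
At $t \in X$, define the first map by $(a_s)_{s \le t} \mapsto (v, (c_u)_{u < N})$, where
\[ v = \sum_{s \le t} \varphi_{s,t}\, a_s, \qquad c_u = \sum_{s \le \min(u,t)} \varphi_{s,u}\, a_s. \]
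Define the second map by $(v, (c_u)_{u<N}) \mapsto (c_u - \varphi_{t,u} v)_{t \le u < N}$. Both commute with the structure maps, their composite is zero, and the second is surjective. The coordinates $(c_0, \dots, c_{t-1}, v)$ identify the kernel of the second map with $\bigoplus_{s \le t} F(s)$. In these coordinates, the first map is triangular with identities on the diagonal. It is therefore an isomorphism onto the kernel.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $P$ be a grid with $d$ factors, and let $F$ be a module on $P$. There is a module $G$, which is a finite direct sum of modules that are each constant in some direction, such that $F \oplus G$ has a filtration of length $d$ with box decomposable layers. In particular, $G$ is bidegree $d-1$. If $F$ is p.f.d., then so is $G$.
\end{theorem}

\begin{proof}
Write $U_i$, $S_i$ and $D_i$ for the above functors applied to the $i$th factor. We show by induction on $m < d$ that $S_m \cdots S_1 F$ has a filtration of length $m+1$ whose layers are direct sums of modules $\Fb_J \otimes W$, with $J$ a box in the first $m$ factors. The case $m = 0$ is trivial.

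Let $(E_j)$ be such a filtration of $E = S_{m-1} \cdots S_1 F$. Consider the following two filtrations of $S_m E$:
\[ A_j = S_m E_j, \qquad 0 \subseteq U_m E \subseteq S_m E. \]
Since $D_m E_j \to D_m E$ is injective, Lemma \ref{lemma:ses} gives $A_j \cap U_m E = U_m E_j$. By exactness,
\[ \gr_{j,1} \cong U_m(E_j/E_{j-1}), \qquad \gr_{j,2} \cong D_m(E_j/E_{j-1}). \]
These have the required form, and Lemma \ref{lemma:two} completes the inductive step.

For $m = d-1$, the modules $W$ are interval decomposable by Theorem \ref{thm:gabriel}. Moreover, each $S_i$ adds summands that are constant in direction $i$, and it preserves constancy in the other directions. Hence $S_{d-1} \cdots S_1 F = F \oplus G$ with $G$ as claimed.
\end{proof}

The same proof shows that every complex on $P$ is built from box modules in $d$ layers.

The \emph{order dimension} of a finite poset is the least $d \ge 1$ such that it embeds in a grid with $d$ factors. Lemma \ref{lemma:restriction} and Theorems \ref{thm:filtration} and \ref{thm:stable} give the following.

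\begin{corollary}
Let $Q$ be a poset with $n$ elements and order dimension $d$. Every module on $Q$ has a filtration of length $(2\lceil \log_2(n+1) \rceil - 1)^{d-1}$ with interval decomposable layers. It is also a direct summand of a module that has such a filtration of length $d$.
\end{corollary}

\subsection{The lower bound}

The next proposition adapts the argument by families of modules from \cite{Oppermann, Rouquier}.

\begin{proposition}\label{prop:ghost}
Let $Q$ be a finite poset, and let $\alpha_1, \dots, \alpha_m \in H^1(Q; \Z)$ be classes whose product is nonzero in $H^m(Q; \Fb)$. For every finite family $\G$ of p.f.d.\ complexes on $Q$, there is a p.f.d.\ module that is not built from $\G$ in $m$ layers.
\end{proposition}

\begin{proof}
Let $R = \Fb[t_1^{\pm 1}, \dots, t_m^{\pm 1}]$, and represent $\alpha_i$ by a cocycle $a_i$. Define $\Lc$ by $\Lc(p) = R$, with $\Lc(p < q)$ multiplication by $\prod_i t_i^{a_i(p,q)}$. We write $\Hom^*$ for morphisms of all degrees in the derived category.

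The poset $Q$ has finite global dimension, so we may assume that each $G \in \G$ is a bounded complex of finitely generated projective modules. Then $C_G = \Hom(G, \Lc)$ is a bounded complex of finitely generated free $R$-modules. Choose a nonzero $f \in R$ such that the homology of every $C_G[1/f]$ is free over $R[1/f]$. Then $C_G[1/f]$ is homotopy equivalent to its homology. It follows that
\begin{equation}\label{eq:exact}
\Hom^*(G, \Lc \otimes_R Y) \cong H^*(C_G[1/f]) \otimes_{R[1/f]} Y
\end{equation}
is an exact functor of the $R[1/f]$-module $Y$.

Choose a finite separable extension $\Kb$ of $\Fb$ and a point $\lambda \in (\Kb^\times)^m$ with $f(\lambda) \ne 0$. Let $t_j$ act on $\Kb$ by $\lambda_j$, and put $F = \Lc \otimes_R \Kb$. Let $Y_i = \Kb[\varepsilon]/(\varepsilon^2)$, where $t_i$ acts by $\lambda_i(1 + \varepsilon)$ and $t_j$ acts by $\lambda_j$ for $j \ne i$. Then $\Lc \otimes_R Y_i$ is an extension of $F$ by itself, with class $\xi_i \in \Ext^1(F, F)$. Since \eqref{eq:exact} is exact, composition with $\xi_i$ is zero on $\Hom^*(G, F)$ for every $G \in \G$. The same then holds for direct sums of shifts of such $G$.

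We claim that $\xi_m \cdots \xi_1 \ne 0$. First work over $\Kb$. Pointwise tensoring with $F$ is an autoequivalence that takes the constant module to $F$. Hence $\Ext_\Kb^*(F, F) \cong H^*(Q; \Kb)$, and the Yoneda product is the cup product up to sign. The structure maps of $\Lc \otimes_R Y_i$ are those of $F$ multiplied by $1 + a_i(p,q)\varepsilon$, so this extension corresponds to $\pm\alpha_i$. The product is therefore nonzero over $\Kb$. Restriction of scalars
\[ \Ext^*_\Kb(F, F) \to \Ext^*_\Fb(F, F) \cong \Ext^*_\Kb(\Kb \otimes_\Fb F, F) \]
is injective, since the multiplication $\Kb \otimes_\Fb F \to F$ splits by separability. This proves the claim.

Now let $E_0 \to \dots \to E_m$ be a tower as in Definition \ref{def:built}. We show by induction that $\xi_i \cdots \xi_1$ annihilates $\Hom^*(E_i, F)$. If $u \in \Hom^*(E_i, F)$, then $\xi_{i-1} \cdots \xi_1 u$ vanishes on $E_{i-1}$. It thus factors through $\cone(E_{i-1} \to E_i)$, and so it is annihilated by $\xi_i$. If $F$ were a direct summand of $E_m$, we would get $\xi_m \cdots \xi_1 = 0$, contradicting the claim.
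\end{proof}

It remains to find a torus of dimension $d-1$ in a grid with only $d$ factors. We use the fact that multiplying by a crown costs only one coordinate. This phenomenon goes back to Trotter's work on products of crowns \cite{Trotter}.

\begin{lemma}\label{lemma:torus}
For $d \ge 2$, the grid $[2^d - 1]^d$ contains a subposet $Q_d$ with $4 \cdot 6^{d-2}$ elements whose order complex is homeomorphic to $(S^1)^{d-1}$.
\end{lemma}

\begin{proof}
Take $Q_2 = \{(0,1), (1,0), (2,3), (3,2)\}$, whose order complex is a circle. Let $C$ be the poset of nonempty proper subsets of $\{1,2,3\}$, whose order complex is also a circle. It suffices to embed $C \times Q_d$ in $[2^{d+1} - 1]^{d+1}$. Send $(\sigma, q)$ to $(y_1, y_2, y_3, q_3, \dots, q_d)$, where
\[ y_i = \begin{cases} 2^d + q_1, & i \in \sigma, \\ q_2, & i \notin \sigma. \end{cases} \]
This map is order-preserving. Conversely, suppose that the image of $(\sigma, q)$ is below that of $(\sigma', q')$. Then $\sigma \subseteq \sigma'$, since $y_i \ge 2^d$ exactly when $i \in \sigma$. An index $i \in \sigma$ gives $q_1 \le q_1'$, and an index $i \notin \sigma'$ gives $q_2 \le q_2'$. Hence $q \le q'$.
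\end{proof}

\begin{theorem}\label{thm:stable_lower}
Let $P$ be a grid with $d$ factors, each with at least $2^d$ elements, and let $\G$ be a finite family of p.f.d.\ complexes on $P$. There is a p.f.d.\ module $F$ on $P$ that is not built from $\G$ in $d-1$ layers. In particular, no module $F \oplus G$ has a filtration of length $d-1$ whose layers are direct sums of members of $\G$.
\end{theorem}

\begin{proof}
For $d = 1$, take any nonzero p.f.d.\ module. For $d \ge 2$, apply Proposition \ref{prop:ghost} to $Q_d \subseteq P$ and the restrictions of the members of $\G$, with $m = d-1$. Extend the resulting module to $P$ by Lemma \ref{lemma:restriction}. A tower on $P$ would restrict to a tower on $Q_d$.
\end{proof}

\begin{remark}
Rouquier's dimension counts cones, so it is one less than the number of layers. Hence the bounded derived category of p.f.d.\ modules on such a grid has dimension exactly $d-1$.
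\end{remark}

\section{Middle exactness and the number of layers}

In this section, we show that $d$-middle-exactness saves exactly one layer. Throughout, $P = [N]^d$ with $d \ge 2$. We write its points as $(x, y, z)$, with $x \in [N]^{d-2}$.

\begin{definition}\label{def:homotopy_box}
A \emph{homotopy box} is either a box module or a complex
\[ \Fb_J \otimes \big( \Fb_{(b,m)^\uparrow} \oplus \Fb_{(m,c)^\uparrow} \longrightarrow \Fb_{(m,m)^\uparrow} \big), \]
where $J \subseteq [N]^{d-2}$ is a box, $m < b, c \le N$, and the differential is the sum of the inclusions.
\end{definition}

A complex of the second kind has two nonzero homology modules. They are the box modules on $J \times [m,b) \times [m,c)$ and on $J \times [b,N] \times [c,N]$.

\subsection{Complexes of homotopy degree $d-1$}

For a complex $E$ on $[N]^2$ and $m \in [N]$, define
\[ T^{(m)} E(y,z) = \cone\big( E(m,m) \to E(y,m) \oplus E(m,z) \big) \qquad \text{for } y, z \ge m, \]
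using the two structure maps with opposite signs. Set $T^{(m)} E(y,z) = 0$ elsewhere. This is the homotopy codegree $1$ approximation of \cite{HemCalculus} on the quadrant $(m,m)^\uparrow$. It is homotopy degree $1$ on that quadrant, since each of its three terms is constant in one direction.

The structure maps of $E$ induce compatible maps
\[ T^{(m)} E(y,z) \to T^{(m')} E(y,z) \to E(y,z) \qquad \text{for } m \le m' \le \min(y,z). \]
The cone of $T^{(m)} E(y,z) \to E(y,z)$ is $\Tot_{(m,m),(y,z)} E$. In particular, this map is a quasi-isomorphism when $m = \min(y,z)$.

The next lemma is a chain-level form of the argument in \cite[Section 4]{Hem}.

\begin{lemma}\label{lemma:quadrant}
Let $W$ be a complex on $[N]^2$ that vanishes outside the quadrant $(m,m)^\uparrow$ and is homotopy degree $1$ on it. Then $W$ is quasi-isomorphic to a direct sum of shifts of homotopy boxes.
\end{lemma}

\begin{proof}
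By assumption, $T^{(m)} W \to W$ is a quasi-isomorphism. The functor $T^{(m)}$ preserves quasi-isomorphisms and direct sums. It depends only on the restriction to $\Lambda = \{(y,z) : \min(y,z) = m\}$, whose Hasse diagram is a path. By Theorem \ref{thm:gabriel}, it suffices to compute $T^{(m)} \Fb_I$ for an interval $I \subseteq \Lambda$.

If $(m,m) \notin I$, the result is a rectangle module. Otherwise, $\Fb_I$ is resolved on $\Lambda$ by $\Fb_{(b,m)^\uparrow} \oplus \Fb_{(m,c)^\uparrow} \to \Fb_{(m,m)^\uparrow}$ for some $m < b, c \le N+1$, where a term with index $N+1$ is zero. Each term is homotopy degree $1$ on the quadrant, so $T^{(m)} \Fb_I$ is quasi-isomorphic to this complex on $[N]^2$. If $b$ or $c$ equals $N+1$, the complex is quasi-isomorphic to a rectangle module.
\end{proof}

\begin{proposition}\label{prop:degree}
A complex $F$ on $P$ of homotopy degree $d-1$ is quasi-isomorphic to a complex with a filtration of length $d-1$, each of whose layers is quasi-isomorphic to a direct sum of shifts of homotopy boxes.
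\end{proposition}

\begin{proof}
The \emph{telescope} of a diagram $H(0) \to \dots \to H(a)$ of chain complexes is the cone of the map
\[ \bigoplus_{u < a} H(u) \to \bigoplus_{u \le a} H(u), \qquad v \mapsto v - H(u \le u+1)v. \]
It has one summand for each vertex and each edge of the segment $[0,a]$, and it maps quasi-isomorphically to $H(a)$. Hence its quotient by the summand at the vertex $0$ is naturally quasi-isomorphic to $\cone(H(0) \to H(a))$.

For $p = (x,y,z)$, put $\bar p = (x, \min(y,z)) \in [N]^{d-1}$. Define a diagram $H_p$ on $\bar p^{\,\downarrow}$ by
\[ H_p(s, m) = T^{(m)}\big(F(s, -, -)\big)(y,z). \]
Let $\Tel(p)$ be the result of taking the telescope of $H_p$ in each of its $d-1$ variables. Its summands are indexed by \emph{cells} $(u, \epsilon)$, where $\epsilon \in \{0,1\}^{d-1}$ and $0 \le u \le u + \epsilon \le \bar p$. The summand at $(u, \epsilon)$ is $H_p(u)$, shifted by the dimension $|\epsilon| = \sum_i \epsilon_i$. This construction is functorial in $p$. The maps $\Tel(p) \to H_p(\bar p) \to F(p)$ are quasi-isomorphisms, and their composite is natural in $p$.

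Let $\Tel^\partial \subseteq \Tel$ be the subcomplex on the cells with $u_i = \epsilon_i = 0$ for some $i$. Then $\Tel(p)/\Tel^\partial(p)$ is quasi-isomorphic to the iterated cone $\Tot_{0, \bar p} H_p$. In the last variable, we are taking the cone of
\[ T^{(0)} E(y,z) \to T^{(\min(y,z))} E(y,z) \simeq E(y,z), \qquad E = F(s,-,-), \]
which is $\Tot_{(0,0),(y,z)} E$. Thus the quotient is quasi-isomorphic to $\Tot_{0,p} F$, which is acyclic by assumption. Hence $\Tel^\partial \to F$ is a quasi-isomorphism.

The cells of $\Tel^\partial$ have dimensions $0, \dots, d-2$, so filtering by dimension gives $d-1$ layers. Each layer is a direct sum over cells. The cell with $u = (s,m)$ and $u + \epsilon = (s', m')$ contributes a shift of $\Fb_{s'^\uparrow} \otimes W$. Here $W$ agrees with $T^{(m)}(F(s,-,-))$ on $(m',m')^\uparrow$ and is zero elsewhere. Lemma \ref{lemma:quadrant} applies to $W$, which finishes the proof.
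\end{proof}

\subsection{Middle-exact modules}

The following splitting is a variant of those in \cite[Section 8]{Hem} and \cite{LLO}.

\begin{lemma}\label{lemma:splitting}
A $d$-middle-exact module $F$ on $P$ is the direct sum of a box decomposable module and a module of homotopy degree $d-1$.
\end{lemma}

\begin{proof}
Call $p$ \emph{interior} if all its coordinates are positive. For such $p$, write $K_p = \Tot_{p - \mathbf{1}, p}$, where $\mathbf{1} = (1, \dots, 1)$. The complex $K_p \Fb_{q^\uparrow}$ is acyclic unless $q = p$, in which case it is $\Fb$ in degree $0$. Hence $\dim H_j(K_p F)$ is the multiplicity of $\Fb_{p^\uparrow}$ in the term $P_j$ of a minimal projective resolution of $F$. Such a resolution exists for every module, as $P$ is finite.

Since $H_1(K_p F) = 0$, the module $P_1$ has no interior generators. Write $P_0 = P^\circ \oplus P^\partial$, where $P^\circ$ collects the interior generators. As $P^\circ$ vanishes at all other points, $P_1$ maps into $P^\partial$. Therefore $F \cong P^\circ \oplus F'$, where $F'$ is a quotient of $P^\partial$. In particular, $H_0(K_p F') = 0$ for all interior $p$.

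Dually, $K_p \Fb_{q^\downarrow}$ is acyclic unless $q = p - \mathbf{1}$, in which case it is $\Fb$ in degree $d$. Apply the dual argument to a minimal injective resolution of $F'$, using that $H_{d-1}(K_p F') = 0$. This gives $F' \cong I^\circ \oplus F''$, where $I^\circ$ is a direct sum of modules $\Fb_{q^\downarrow}$ and $H_d(K_p F'') = 0$ for all interior $p$.

The homology of $K_p F''$ in the other degrees vanishes because $F''$ is a summand of $F'$. Thus $F''$ has acyclic total complex on every unit cube. Pasting cubes together shows that it is homotopy degree $d-1$.
\end{proof}

\begin{theorem}\label{thm:middle}
Let $d \ge 2$. Every $d$-middle-exact module and every complex of homotopy degree $d-1$ on $[N]^d$ is built from homotopy boxes in $d-1$ layers.

If $N + 1 \ge 2^{d-1}$ and $\G$ is a finite family of p.f.d.\ complexes, then some p.f.d.\ module with both properties is not built from $\G$ in $d-2$ layers.
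\end{theorem}

\begin{proof}
The first part follows from Proposition \ref{prop:degree} and Lemma \ref{lemma:splitting}, by placing the box decomposable summand in the first layer. For the second part, restrict $\G$ to the face $[N]^{d-1} \times \{0\}$, and take the module on that face given by Theorem \ref{thm:stable_lower}. Extend it to be constant in the last direction.
\end{proof}

\begin{example}
Let $d = 2$, and let $F$ be a middle-exact module. The proof shows that $F$ is quasi-isomorphic to a direct sum of shifts of homotopy boxes. Taking $H_0$, we see that $F$ is a direct sum of rectangle modules. These summands are middle-exact, so they are blocks. This is the block decomposition theorem of \cite{BCB, CO} on a finite grid.
\end{example}

\section{Persistence modules over arbitrary finite posets}

In this section, we bound the number of layers in terms of the size of the poset alone. Both the order dimension and the global dimension can be linear in this size. We resolve the diagonal by a complex modelled on Lyubeznik's resolution \cite{Lyubeznik}, and we make it short by ordering the elements at random, as in Cohen's reachability sketches \cite{Cohen}.

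Let $P$ be a poset with $n \ge 2$ elements. Let $\mathcal{S}$ be the family of segments $[p,q] = p^\uparrow \cap q^\downarrow$ with $p \le q$. Put
\[ m = \lceil 2 \log_2 n \rceil + 1, \qquad s = \lceil \log_2 n \rceil + 2. \]

\begin{lemma}\label{lemma:complex}
There is a simplicial complex $\Sigma$ on the vertex set $P$, all of whose faces have at most $ms$ vertices, such that for every $S \in \mathcal{S}$ the faces contained in $S$ form a cone.
\end{lemma}

\begin{proof}
Give the elements of $P$ independent ranks $\rho(z)$, uniformly distributed in $[0,1]$. Almost surely, they are distinct. Call $S \in \mathcal{S}$ \emph{crowded} if it has $m+1$ elements whose ranks are at most twice the least rank in $S$. Conditionally on the $(m+1)$st smallest rank in $S$ being $t$, the $m$ smaller ranks are distributed as independent uniform points of $[0,t]$. So $S$ is crowded with probability at most $2^{-m}$.

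Some segment is therefore crowded with probability at most $n^2 2^{-m} \le 1/2$. Some rank is less than $1/(4n)$ with probability at most $1/4$. Fix distinct ranks for which neither event occurs.

Declare $\{z_1, \dots, z_k\}$, listed by increasing rank, to be a face of $\Sigma$ if for every $i$ there is a segment that contains $z_i, \dots, z_k$ and has $z_i$ as its element of least rank. Subsets of faces are faces. If $z$ is the element of least rank in $S \in \mathcal{S}$, then adding $z$ to a face contained in $S$ gives another face. Hence these faces form a cone with apex $z$.

Since no segment is crowded, every face satisfies $\rho(z_{i+m}) > 2\rho(z_i)$ whenever $i + m \le k$. If $k > ms$, then $\rho(z_{1+ms}) > 2^s/(4n) \ge 1$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:posets}
Let $P$ be a poset with $n \ge 2$ elements. Every complex on $P$ is built from interval modules on up-closed sets in
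\[ \big(\lceil 2\log_2 n \rceil + 1\big)\big(\lceil \log_2 n \rceil + 2\big) \]
layers.
\end{theorem}

\begin{proof}
For $p, q \in P$, let $C_\bullet(p,q)$ be the simplicial chain complex of the faces of $\Sigma$ contained in $p^\uparrow \cap q^\downarrow$. This is a complex of functors on $P^{\mathrm{op}} \times P$. By Lemma \ref{lemma:complex}, it resolves the functor $\Delta$ that has value $\Fb$ when $p \le q$ and is zero otherwise.

For a nonempty face $\sigma$, let $D_\sigma$ be its set of lower bounds and $U_\sigma$ its set of upper bounds. Then $\sigma \subseteq p^\uparrow \cap q^\downarrow$ if and only if $p \in D_\sigma$ and $q \in U_\sigma$. Hence
\[ C_j(p,q) = \bigoplus_{\dim \sigma = j} \Fb_{D_\sigma}(p) \otimes \Fb_{U_\sigma}(q). \]

Let $F$ be a complex on $P$, which we may take to be a bounded complex of projective modules. Tensoring with $F$ over $P$ in the variable $p$ then preserves quasi-isomorphisms. So the total complex of $C_\bullet \otimes_P F$ is quasi-isomorphic to $\Delta \otimes_P F \cong F$. Filtering it by $j$ gives at most $ms$ layers, which are shifts of
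\[ \bigoplus_{\dim \sigma = j} (\Fb_{D_\sigma} \otimes_P F) \otimes \Fb_{U_\sigma}. \]
Each $\Fb_{D_\sigma} \otimes_P F$ is a complex of vector spaces, so it is quasi-isomorphic to a direct sum of shifts of $\Fb$. Each $\Fb_{U_\sigma}$ is the sum of the interval modules on the components of $U_\sigma$, and these components are up-closed.
\end{proof}

\begin{remark}
It follows that the incidence algebra of any poset with $n$ elements has Rouquier dimension $O((\log n)^2)$. The bound cannot be improved beyond the order $\log n$. Indeed, the poset $Q_d$ of Lemma \ref{lemma:torus} has $4 \cdot 6^{d-2}$ elements, and it requires $d$ layers by Proposition \ref{prop:ghost}.
\end{remark}

\end{document}
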